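\documentclass[journal,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\nj}{{\sim j}}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent\emph{#1:} }{\hfill$\blacksquare$\par\smallskip}

\begin{document}
\title{The rate loss in multiple-access polarization is unavoidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
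\maketitle

\begin{abstract}
\noindent
Polarizing a multiple-access channel with Ar{\i}kan's transform preserves
the sum rate, but usually loses part of the dominant face of the rate
region. \c{S}a\c{s}o\u{g}lu, Telatar and Yeh asked whether some other way
of polarizing avoids this loss. It is shown that for almost every channel
none does. The users may apply arbitrary bijections, linear or not,
designed with full knowledge of the channel. The rate loss plus the average
distance of the synthesized channels from the five extremals still exceeds
a positive constant that does not depend on the block length. The result
covers the binary-input Gaussian channel, the noisy binary adder, and all
but a null set of the channels with $q$-ary inputs and a given finite number
of outputs, at least $2q-1$. It extends to any number of users.
\end{abstract}

\section{Introduction}

\c{S}a\c{s}o\u{g}lu, Telatar and Yeh~\cite{STY} showed that a two-user
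multiple-access channel (MAC) polarizes when each user applies Ar{\i}kan's
transform~\cite{Arikan}: almost all of the synthesized MACs approach one
of five extremals. The average of their rate regions touches the dominant
face of the original region, but need not contain all of it. The paper
closes by asking whether MACs can be polarized without this loss. If they
could, one pair of transforms and one decoding order would serve every rate
pair, and only the frozen symbols would have to change.

Later work has treated particular families of transforms. Polarization was
extended to more users by Abbe and Telatar~\cite{AT}, and to general
binary operations by Nasser and Telatar~\cite{NT1} and
Nasser~\cite{Nasser}. The result closest to ours is that of Nasser and
Telatar~\cite{NT2}, who determined the MACs on which Ar{\i}kan's
construction over Abelian groups loses nothing. The noiseless binary adder
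is one of them. Any given point of the dominant face can also be reached by
reducing the MAC to single-user channels, through rate
splitting~\cite{GRUW}, \cite{STY} or monotone chain
rules~\cite{Monotone}, \cite{MELK}. These reductions are chosen for the
target rate pair and do not polarize the MAC itself.

Here we answer the question in the negative, for all transforms at once.
We assume nothing about linearity, recursive structure or complexity, and
the two users may use different transforms, tailored to the channel.

The idea is to follow a single channel input while the receiver learns the
transformed symbols one pair at a time. We will see that under a lossless
transform a typical input goes from unknown to known in one step. A uniform
$q$-ary symbol can reveal an input in one step only if the probabilities of
that input are multiples of $1/q$. The posterior probabilities produced by
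the channel are not, and this rules out polarization.

The proof uses extrinsic information as in the area theorem~\cite{AKB}, the
device of revealing a small random set of inputs as in~\cite{Montanari},
and reverse hypercontractivity~\cite{MOS}. What makes these applicable to
an arbitrary transform is that side information about each coordinate is
inserted into the chain rule at a time chosen for that coordinate.

\section{Preliminaries}

Let $P$ be a two-user MAC whose input alphabets are both
$\cX=\{0,\dots,q-1\}$, $q\geq2$. The output alphabet $\cY$ is arbitrary,
and $P(y|x,w)$ is a density with respect to a fixed measure. Logarithms are
to the base $q$, and distances are measured in the $\ell_1$ norm.

Let $X=(X_1,\dots,X_n)$ and $W=(W_1,\dots,W_n)$ be independent and uniform
on $\cX^n$, and let $Y$ be the output of $n$ uses of $P$. We write $X_S$ for
the coordinates in a set $S$, $X_\nj$ for all coordinates but the $j$th,
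and $\av{a_j}$ for $\frac1n\sum_ja_j$. Posterior probabilities for one
channel use are written $p(x|y)$, $p(w|x,y)$, and so on. The rate region of
$P$ under uniform inputs is described by
$\cK(P):=(I^{(1)}(P),I^{(2)}(P),I^{(12)}(P))$, where
$$
I^{(1)}(P):=I(X_1;Y_1W_1),\quad I^{(2)}(P):=I(W_1;Y_1X_1),\quad
I^{(12)}(P):=I(X_1W_1;Y_1)
$$
bound $R_1$, $R_2$ and $R_1+R_2$. The five extremals of~\cite{STY} form
the set
$$
M:=\{(0,0,0),\,(0,1,1),\,(1,0,1),\,(1,1,1),\,(1,1,2)\}.
$$

\begin{definition}
A \emph{transform} of length $n$ is a pair of bijections $\phi,\psi$ of
$\cX^n$. Put $U=\phi(X)$, $V=\psi(W)$, and $T^i=(U^i,V^i)$, where
$U^i=(U_1,\dots,U_i)$. The $i$th \emph{synthesized channel} $P_i$ is the
MAC $U_iV_i\to YT^{i-1}$. The \emph{loss} of the transform is
$L:=L_1+L_2$, where
$$
L_k:=I^{(k)}(P)-\av{I^{(k)}(P_i)},\qquad k=1,2,
$$
and its \emph{distance from polarization} is
$\Delta:=\av{d(\cK(P_i),M)}$.
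\end{definition}

Every transform has $\av{I^{(12)}(P_i)}=I^{(12)}(P)$. The dominant face
projects onto either axis as an interval of length
$I^{(1)}+I^{(2)}-I^{(12)}$, so $L$ is the amount by which the transform
shortens it. Expanding $H(XW|Y)$ by the chain rule gives
\begin{align}
\label{eq:L1}
nL_1&=\sum_iH(U_i|U^{i-1}V^iY)-H(X|WY)=H(W|Y)-\sum_iH(V_i|T^{i-1}Y),\\
\label{eq:L2}
nL_2&=\sum_iH(V_i|U^iV^{i-1}Y)-H(W|XY)=H(X|Y)-\sum_iH(U_i|T^{i-1}Y).
\end{align}
In particular $L_1,L_2\geq0$.

We will also need a measure of polarization for the first user alone:
$$
\Pi:=\av{\min\{f_i,1-f_i\}},\qquad f_i:=H(U_i|U^{i-1}Y).
$$
Note that $H(U_i|T^{i-1}Y)=1-I^{(12)}(P_i)+I^{(2)}(P_i)$, and that the
right-hand side is $0$ or $1$ at each point of $M$. By~\eqref{eq:L2},
$f_i$ exceeds this entropy by $L_2$ on average. Hence
\begin{equation}
\label{eq:Pi}
\Pi\leq\Delta+L_2.
\end{equation}

\section{Rate loss}

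Since some MACs do polarize without loss, a condition on the channel is
needed.

\begin{definition}
\label{def:nd}
The MAC $P$ is \emph{nondegenerate} if the following hold.
\begin{itemize}
\item[(a)] $P(y|x,w)>0$ everywhere, and for some $\alpha\in(0,1)$ we have
$p(x,w|y)\geq\alpha\,p(x|y)p(w|y)$ for all $x,w,y$.
\item[(b)] If $x\neq x'$ and $\sum_wa_wp(w|x,y)=\sum_wa'_wp(w|x',y)$ for
almost every $y$, then the $2q$ numbers $a_w,a'_w$ are all equal. The same
holds with the users exchanged.
\item[(c)] With positive probability the output $y$ is such that the
matrix $[P(y|x,w)]_{x,w}$ is invertible and the law $p(x|y)$ of the first
input is not uniform.
\end{itemize}
\end{definition}

\begin{proposition}
\label{prop:examples}
The following MACs are nondegenerate.
\begin{itemize}
\item[(i)] Every MAC in an open set of full Lebesgue measure, for any
finite $\cY$ with $|\cY|\geq2q-1$.
\item[(ii)] The Gaussian MAC with output $a(-1)^x+b(-1)^w+N$, for $q=2$
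and $ab\neq0$.
\item[(iii)] The noisy binary adder, whose output in $\{0,1,2\}$ equals
$x+w$ with probability $1-2e$ and each other value with probability $e$,
for $0<e<1/3$.
\end{itemize}
\end{proposition}
\begin{pf}
See Appendix A.
\end{pf}

Our main result is the following.

\begin{theorem}
\label{thm:main}
For every nondegenerate $P$ there is a $c>0$ such that every transform, of
every length, satisfies
$$
L+\Delta\geq c.
$$
Thus any sequence of transforms that polarizes $P$ shortens its dominant
face by at least $c$ in the limit.
\end{theorem}

By~\eqref{eq:Pi}, this follows from a stronger statement: without loss,
not even the first user's own channels can be polarized.

\begin{theorem}
\label{thm:strong}
If $P$ is nondegenerate, then $L+\Pi$ is bounded away from zero over all
transforms of all lengths.
\end{theorem}

The stronger form also settles the case of more users. Suppose each of $m$
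users applies a bijection, and define the synthesized $m$-user channels as
before. Their regions are described by parameters $I^{(S)}$, one for each
set $S$ of users, and polarization means that these approach
integers~\cite{AT}.

\begin{corollary}
\label{cor:m}
Let $P$ be an $m$-user MAC, and suppose that the two-user MAC obtained by
treating users $3,\dots,m$ as uniform noise is nondegenerate. Then no
sequence of transforms both polarizes $P$ and, in the limit, preserves the
average of every $I^{(S)}$. This applies to almost every $m$-user MAC with
a given finite output alphabet of size at least $2q-1$.
\end{corollary}
\begin{pf}
Let $S$ consist of all users but the first, and let $h_i$ be the entropy
of $U_i$ given $Y$ and the past symbols of all users. As in~\eqref{eq:L2},
the loss in $I^{(S)}$ is $\av{f_i-h_i}$. Since
$h_i\leq H(U_i|T^{i-1}Y)$, this is at least the loss $L_2$ of the two-user
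MAC. The same argument bounds $L_1$. Moreover $1-h_i$ is a difference of two
parameters of the $i$th channel. A polarizing sequence without loss would
therefore have $L+\Pi\to0$, contrary to Theorem~\ref{thm:strong}. The last
claim holds because the two-user MAC is the image of $P$ under a surjective
linear map.
\end{pf}

\section{Lossless transforms}

This section proves Theorem~\ref{thm:strong}. Fix a nondegenerate $P$ and
a sequence of transforms with $L\to0$. The symbol $o(1)$ refers to this
sequence, and $o(n)$ means $n\cdot o(1)$. Choose $\epsilon\in(0,1)$ with
$\epsilon=o(1)$ and $L\leq\epsilon^2$.

Let $Z$ be obtained from $Y$ by erasing each coordinate independently with
probability $\epsilon$, and let $D$ be the set of erased coordinates.
Define
$$
m_j(t,z):=I(X_jW_j;T^tY_\nj\mid Z_\nj=z).
$$
This is what the first $t$ pairs of symbols and the other outputs reveal
about the $j$th pair of inputs. It grows from $0$ at $t=0$ to $2$ at $t=n$.

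A \emph{schedule} assigns to each $j$ a time $t_j\in\{0,\dots,n\}$ that is
a function of $Z_\nj$. Given a schedule and a set $S$ of coordinates, we
will insert a \emph{hint} for each $j\in S$ into the list
$U_1,V_1,\dots,U_n,V_n$. The hint for $j$ goes just after $V_{t_j}$, or at
the start if $t_j=0$, and ties are broken by the value of $j$. Let $S[j]$
be the set of coordinates whose hints precede that for $j$, and $S(i)$ the
set of those whose hints precede $U_i$. Once $Z$ and $S$ are fixed, so is
the order of the list, and the chain rule applies. All chain rules below
are written for fixed values of $Z$ and of the random sets involved, and
are then averaged.

We need three lemmas. The first says that while $m_j$ is small, the symbols
of the first user say little about $W_j$, even when supplemented by a short
message.

\begin{lemma}
\label{lem:before}
For every schedule and every discrete random variable $R$,
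$$
\av{I(W_j;U^{t_j}R\mid Z)}\leq\av{\E\,m_j(t_j,Z_\nj)}+\epsilon+\tfrac1nH(R|Z).
$$
\end{lemma}
\begin{pf}
First use the hints $Y_j$, $j\in D$. The chain rule gives
\begin{align*}
H(XW|Z)&=\sum_{j\in D}I(XW;Y_j\mid T^{t_j}Y_{D[j]}Z)
 +\sum_iH(U_iV_i\mid T^{i-1}Y_{D(i)}Z),\\
H(X|WZ)&=\sum_{j\in D}I(X;Y_j\mid U^{t_j}Y_{D[j]}WZ)
 +\sum_iH(U_i\mid U^{i-1}Y_{D(i)}WZ).
\end{align*}
The term for $i$ in the first line exceeds that in the second by at least
$H(V_i|T^{i-1}Y)$.

Now take $j\in D$. Given $Z$, the pair $(X_j,W_j)$ is uniform, and $Y_j$
depends on the other inputs and outputs only through it. The term for $j$
in the first line is therefore
$$
I^{(12)}(P)-I(Y_j;T^{t_j}Y_{D[j]}\mid Z)\geq I^{(12)}(P)-m_j(t_j,Z_\nj).
$$
Likewise the term for $j$ in the second line is at most
$I^{(1)}(P)-b_j(Z_\nj)$, where
$$
b_j(z):=I(Y_j;U^{t_j}W_\nj\mid W_j,\,Z_\nj=z).
$$
The event $j\in D$ is independent of $Z_\nj$. Subtracting the two lines and
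using~\eqref{eq:L1}, we get
$$
H(W|Z)\geq\epsilon n\Bigl(I^{(12)}(P)-I^{(1)}(P)+\av{\E\,b_j-\E\,m_j}\Bigr)
 +H(W|Y)-nL_1.
$$
But $H(W|Z)-H(W|Y)=\epsilon nI(W_1;Y_1)=\epsilon n(I^{(12)}(P)-I^{(1)}(P))$.
Hence $\av{\E\,b_j}\leq\av{\E\,m_j}+\epsilon$. Given $Z_\nj$, the input
$W_j$ is independent of $(U^{t_j},W_\nj)$, and so
$$
I(W_j;U^{t_j}W_\nj\mid Z)\leq I(W_jY_j;U^{t_j}W_\nj\mid Z_\nj)=\E\,b_j.
$$
It follows that
\begin{equation}
\label{eq:givenW}
\av{I(W_j;U^{t_j}W_\nj\mid Z)}\leq\av{\E\,m_j(t_j,Z_\nj)}+\epsilon.
\end{equation}

Next delete the $V_i$ from the list and use the hints $W_j$ for all $j$ in
$S=\{1,\dots,n\}$. Expand both $H(XW|Z)$ and $H(XW|RZ)$ along this list.
Conditioning on $R$ lowers every term, and lowers the total by at most
$H(R|Z)$. Therefore
$$
\sum_jH(W_j\mid U^{t_j}W_{S[j]}Z)
\leq\sum_jH(W_j\mid U^{t_j}W_{S[j]}RZ)+H(R|Z).
$$
Enlarge $W_{S[j]}$ to $W_\nj$ on the left, drop it on the right, and
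apply~\eqref{eq:givenW}.
\end{pf}

A \emph{pinning} of density $\delta$ is a random set that contains each
coordinate independently with probability $\delta$, and is independent of
$(X,W,Y,Z)$. Given a schedule and independent pinnings $F$ and $F'$, define
\begin{align*}
\cA_j&:=(U^{t_j},\,Z_\nj,\,F\setminus\{j\},\,X_{F\setminus\{j\}}),\\
\cB_j&:=(V^{t_j},\,Z_\nj,\,F'\setminus\{j\},\,W_{F'\setminus\{j\}}),\\
\cC_j&:=(\cA_j,\,\cB_j,\,Y_\nj).
\end{align*}
Thus $\cA_j$ and $\cB_j$ are the views of two receivers, each following one
user, and $\cC_j$ combines them. Let $\nu_j$ be the law of $X_j$ given
$\cA_j$, and $\mu_j$ the law of $(X_j,W_j)$ given $\cC_j$. Let $u$ be the
uniform law on $\cX$.

The second lemma says that unless the first receiver is sure of $X_j$, even
the combined view says nothing about $W_j$.

\begin{lemma}
\label{lem:sure}
For every schedule and every pinning $F'$ of density $o(1)$, there are an
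independent pinning $F$ of density $o(1)$ and a $\kappa=o(1)$ such that the
events $E_j:=\{\max_x\nu_j(x)\geq1-\kappa\}$ satisfy
$$
\av{\Pr\bigl[E_j^c\text{ and }\|\mu_j-\nu_j\otimes u\|>\kappa\bigr]}=o(1).
$$
The same holds with the users exchanged.
\end{lemma}
\begin{pf}
Let $F'$ have density $\delta'$, and put $\gamma:=L_2+\epsilon+2\delta'$.
When $F$ has density $\delta$, write
$$
a(\delta):=\av{H(X_j|\cA_jY_j)},\qquad c(\delta):=\av{H(X_j|\cC_jY_j)}.
$$
We first show that
\begin{equation}
\label{eq:shift}
a(\delta+s)-c(\delta)\leq\gamma/s\qquad\text{for }0\leq\delta<\delta+s\leq1.
\end{equation}

Enlarge $F$ to a pinning $F\cup G$ of density $\delta+s$, with $G$ disjoint
from $F$, and use the hints $X_j$, $j\in G$. With $\cD:=(Y,Z,X_F,W_{F'})$,
the chain rule gives
\begin{align*}
H(X|ZX_F)&=\sum_{j\in G}H(X_j\mid U^{t_j}X_{G[j]}ZX_F)
 +\sum_iH(U_i\mid U^{i-1}X_{G(i)}ZX_F),\\
H(X|\cD)&=\sum_{j\in G}H(X_j\mid T^{t_j}X_{G[j]}\cD)
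 +\sum_iH(U_i\mid T^{i-1}X_{G(i)}\cD)
 +\sum_iI(X;V_i\mid U^iV^{i-1}X_{G(i)}\cD).
\end{align*}
The left-hand sides differ by $I(X;Y_DW_{F'}|ZX_F)\leq(\epsilon+\delta')n$.
The second sum in the second line is at most the second sum in the first.
By~\eqref{eq:L2}, the last sum is at most
$$
\sum_iH(V_i|U^iV^{i-1}Y)-H(W|X\cD)\leq(L_2+\delta')n.
$$
So the sum over $G$ in the first line exceeds that in the second by at most
$\gamma n$. In the first line, the term for $j$ is at least
$H(X_j|\cA_jY_j)$ computed with the pinning $F\cup G$. In the second, it is
at most $H(X_j|\cC_jY_j)$ computed with $F$. The event $j\in G$ has
probability $s$, and neither bound depends on it. This
proves~\eqref{eq:shift}.

Take $s=\gamma^{1/2}$ and $K=\lceil\gamma^{-1/4}\rceil$. Since
$0\leq a\leq1$, summing~\eqref{eq:shift} over $\delta=0,s,\dots,(K-1)s$
shows that one of these densities satisfies
$$
\av{I(X_j;\cC_j\mid\cA_jY_j)}=a(\delta)-c(\delta)\leq1/K+\gamma/s=o(1).
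$$
Fix this $\delta$, and note that $\delta\leq\gamma^{1/4}=o(1)$.

Given $\cC_j$, the symbol $Y_j$ is the output of $P$ for the input law
$\mu_j$. Given $\cA_j$, it is the output for the input law
$\nu_j\otimes u$. For laws $\mu$ on $\cX^2$ and $\nu$ on $\cX$, let
$\mu^y$ and $\nu^y$ be the posteriors of the first input given the output
$y$, under $\mu$ and $\nu\otimes u$ respectively. Put
$$
\Psi(\mu,\nu):=\int\sum_{x,w}\mu(x,w)P(y|x,w)\,\|\mu^y-\nu^y\|^2\,dy.
$$
Pinsker's inequality now gives $\av{\E\,\Psi(\mu_j,\nu_j)}=o(1)$. The
function $\Psi$ is continuous, by the positivity of $P$ and dominated
convergence.

If $\Psi(\mu,\nu)=0$, then for almost every $y$ there is a $\lambda(y)>0$
with
$$
\sum_w\mu(x,w)\,p(w|x,y)=\lambda(y)\,\nu(x)\qquad\text{for all }x.
$$
In particular $\mu(x,w)=0$ whenever $\nu(x)=0$. If $\nu$ is not a point
mass, apply (b) of Definition~\ref{def:nd} to each pair $x\neq x'$ in its
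support. This shows that $\mu(x,w)/\nu(x)$ is constant, so
$\mu=\nu\otimes u$. Thus
$$
\min\bigl\{1-\max_x\nu(x),\;\|\mu-\nu\otimes u\|\bigr\}
$$
vanishes wherever $\Psi$ does. By compactness, its value at $(\mu_j,\nu_j)$
tends to zero in probability for a uniformly chosen $j$. It remains to let
$\kappa\to0$ slowly enough. The argument is symmetric in the users,
with~\eqref{eq:L1} in place of~\eqref{eq:L2}.
\end{pf}

The third lemma limits how closely the two receivers can be coordinated.

\begin{lemma}
\label{lem:mix}
For every $\beta>0$ there is a $\beta'>0$, depending only on $\beta$ and
$P$, with the following property. Condition on $Z_\nj=z$, and let $F,F'$ be
independent pinnings. If $E$ is determined by $(X,F)$, $E'$ is determined
by $(W,F')$, and each has probability at least $\beta$, then $E\cap E'$ has
probability at least $\beta'$.
\end{lemma}
\begin{pf}
See Appendix B.
\end{pf}

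Together, the last two lemmas show that as soon as anything is known about
the $j$th pair of inputs, $X_j$ is known entirely.

\begin{proposition}
\label{prop:after}
Fix $\eta\in(0,1)$, and take a schedule with $m_j(t_j,z)>\eta$ for all $j$
and $z$. Then there is a pinning $F$ of density $o(1)$ for which
$\av{H(X_j|\cA_j)}=o(1)$.
\end{proposition}
\begin{pf}
Call the events $E_j$ produced by Lemma~\ref{lem:sure} \emph{sure events}
for the first user, and their counterparts sure events for the second. We
say that a statement holds for \emph{most} $(j,z)$ if it fails with
probability $o(1)$ when $j$ is uniform and $z=Z_\nj$.

Apply Lemma~\ref{lem:sure} with $F'$ empty. Under the law
$\nu_j\otimes u$, the second input has entropy $1$ given the first. Hence
$$
H(W_j\mid X_jT^{t_j}Y_\nj,\,Z_\nj=z)\geq H(W_j\mid X_j\cC_j,\,Z_\nj=z)
\geq1-\Pr[E_j|z]-r_j(z),
$$
where $r_j\geq0$ and $\av{\E\,r_j}=o(1)$. Exchanging the users gives sure
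events $E'_j$ for the second user, with a similar inequality. Since
$H(X_jW_j|\,\cdot\,)\geq H(W_j|X_j,\cdot\,)+H(X_j|W_j,\cdot\,)$, we obtain
$$
\eta<m_j(t_j,z)\leq\Pr[E_j|z]+\Pr[E'_j|z]+r_j(z)+r'_j(z).
$$
So for most $(j,z)$, one of $E_j$ and $E'_j$ has conditional probability at
least $\eta/3$.

We now pass from one user to the other. Let $A_j$ be any sure events for
the second user, with pinning $F'$. Apply Lemma~\ref{lem:sure} with this
$F'$ to get sure events $A_j^+$ for the first user. Both events are
determined by $\cC_j$, and so is the best guess of $W_j$ from $\cB_j$. The
probability that $A_j$ occurs and this guess is wrong is $o(1)$. Outside
$A_j^+$, however, the lemma says that $W_j$ is almost uniform given
$\cC_j$, apart from an event of average probability $o(1)$. There the guess
is wrong with probability at least $1-1/q-o(1)$. Therefore
$$
\av{\Pr[A_j\setminus A_j^+]}=o(1).
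$$
Given $Z_\nj$, the event $A_j$ is determined by $(W,F')$, and $A_j^+$ by
$(X,F)$. By Lemma~\ref{lem:mix} and Markov's inequality, for each fixed
$\beta>0$ and most $(j,z)$,
$$
\Pr[A_j|z]\geq\beta\quad\text{implies}\quad\Pr[A_j^+|z]\geq1-\beta.
$$
The same holds with the users exchanged.

Apply this step once starting from $E'_j$, and twice in succession starting
from $E_j$, each time with a new independent pinning. We obtain two families
of sure events for the first user. For each fixed $\beta<\eta/3$ and most
$(j,z)$, one of the two has conditional probability at least $1-\beta$. If
$F$ is the union of their pinnings, then
$\av{H(X_j|\cA_j)}\leq\beta+o(1)$. The construction does not depend on
$\beta$, and the claim follows.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:strong}]
Suppose that a sequence of transforms has $L+\Pi\to0$. Let $\cQ$ be the
finite set of laws on $\cX$ whose probabilities are multiples of $1/q$. Its
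only strictly positive member is $u$.

Write $p_y$ for the law $p(x|y)$ and $K_y$ for the matrix
$[p(w|x,y)]_{x,w}$. By (a) and (c) of Definition~\ref{def:nd}, there are a
$\theta>0$ and a set $\cY^*$ of outputs with probability $\pi>0$ such that
\begin{equation}
\label{eq:ystar}
d(p_y,\cQ)\geq\theta\quad\text{and}\quad\|vK_y\|\geq\theta\|v\|
\qquad\text{for all $y\in\cY^*$ and $v\in{\mathbb R}^q$}.
\end{equation}
Fix $0<\eta<\min\{1,\,\pi\theta^4/(4\ln q)\}$, and define
$$
\tau_j:=\min\{t\colon m_j(t,Z_\nj)>\eta\}.
$$
Both $\tau_j$ and $\tau_j-1$ are schedules. Take the pinning $F$ that
Proposition~\ref{prop:after} gives for $\tau_j$, and put $R_0:=(F,X_F)$.
Then $H(R_0)=o(n)$, and
\begin{equation}
\label{eq:known}
\av{H(X_j\mid U^{\tau_j}R_0Z)}=o(1).
\end{equation}

Let $g_i(z):=H(U_i\mid U^{i-1}R_0,\,Z=z)$. Both $\E\,g_i(Z)$ and $f_i$ lie
between $H(U_i|U^{i-1}YR_0Z)$ and $H(U_i|U^{i-1}Z)$. Summed over $i$, these
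bounds differ by $I(X;YR_0|Z)\leq\epsilon n+H(R_0)=o(n)$. As $\Pi=o(1)$, it
follows that $\av{\E\min\{g_i,1-g_i\}}=o(1)$. We can therefore choose
$\kappa=o(1)$ so that
$$
N(Z):=\{i\colon\kappa<g_i(Z)<1-\kappa\}
$$
has expected size $o(n)$. Put $R:=(R_0,U_{N(Z)})$, so that $H(R|Z)=o(n)$.

Let $\rho_j$ be the law of $X_j$ given $(U^{\tau_j-1},R,Z)$, and $\rho_j^0$
its law given $(U^{\tau_j-1},R_0,Z)$. We claim that
\begin{equation}
\label{eq:nearQ}
\av{\E\min\{d(\rho_j,\cQ),\,d(\rho_j^0,\cQ)\}}=o(1).
\end{equation}
There are two cases, according to the value $z$ of $Z$.
\begin{itemize}
\item[(i)] Suppose $g_{\tau_j}(z)<1-\kappa$. Then either $U_{\tau_j}$ is
part of $R$, or $g_{\tau_j}(z)\leq\kappa$. In both cases
$$
H(X_j\mid U^{\tau_j-1}R,\,Z=z)\leq H(X_j\mid U^{\tau_j}R_0,\,Z=z)+\kappa.
$$
By~\eqref{eq:known}, $\rho_j$ is on average within $o(1)$ of a point mass,
and point masses belong to $\cQ$.
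\item[(ii)] Suppose $g_{\tau_j}(z)\geq1-\kappa$. Given
$(U^{\tau_j-1},R_0,Z)$, the law of $U_{\tau_j}$ is then on average within
$o(1)$ of uniform. By~\eqref{eq:known}, $X_j$ equals a function of
$U_{\tau_j}$ up to an average error probability of $o(1)$. A function of a
uniform symbol has its law in $\cQ$, so $\rho_j^0$ is on average within
$o(1)$ of $\cQ$.
\end{itemize}
This proves~\eqref{eq:nearQ}. Combining it with the first inequality
in~\eqref{eq:ystar} gives
\begin{equation}
\label{eq:lower}
\av{\E\bigl[1\{Z_j\in\cY^*\}\bigl(\|\rho_j-p_{Z_j}\|^2
+\|\rho_j^0-p_{Z_j}\|^2\bigr)\bigr]}\geq\pi\theta^2-o(1).
\end{equation}

On the other hand, Lemma~\ref{lem:before} with the schedule $\tau_j-1$
gives
$$
\av{I(W_j;U^{\tau_j-1}R_0\mid Z)}\leq\av{I(W_j;U^{\tau_j-1}R\mid Z)}
\leq\eta+o(1).
$$
Given $X_j$ and $Z$, the input $W_j$ is independent of $(X,F)$. So when
$Z_j=y$, the law of $W_j$ is $p_yK_y$ given $Z$, and it is $\rho_jK_y$ given
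$(U^{\tau_j-1},R,Z)$. The same is true with $\rho_j^0$ and $R_0$. By
Pinsker's inequality and the second inequality in~\eqref{eq:ystar}, the
left-hand side of~\eqref{eq:lower} is at most
$(4\ln q)\,\eta/\theta^2+o(1)$. This contradicts the choice of $\eta$.
\end{pf}

\section{Discussion}

For a generic MAC, the loss observed in~\cite{STY} is caused by polarization
itself, and no choice of kernel, field structure or block length removes
it. Theorem~\ref{thm:main} does not restrict what can be achieved by other
means. In particular, it leaves room for schemes such as~\cite{Monotone},
in which the order of decoding depends on the rate pair.

The proof obtains the constant $c$ by compactness and gives no useful
value for it. The least loss among polarizing transforms is therefore still
unknown, as is whether Ar{\i}kan's transform attains it.

We have also not classified the degenerate channels. They include the
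noiseless binary adder, for which Ar{\i}kan's transform is
lossless~\cite{NT2}, although by Proposition~\ref{prop:examples} an
arbitrarily small amount of symmetric noise makes every polarizing
transform lossy. It would be interesting to know exactly which degenerate
channels can be polarized without loss.

\section*{Appendix A: Proof of Proposition~\ref{prop:examples}}

(i) For finite $\cY$, condition (a) holds for every strictly positive $P$.
Condition (b) for a pair $x\neq x'$ says that the $2q$ functions
$p(w|x,\cdot)$ and $p(w|x',\cdot)$ have rank $2q-1$, the largest possible.
This holds whenever a suitable minor, which is a rational function of $P$,
is nonzero. To see that some minor is not identically zero, take
$$
P(y|x,w)=\frac{1+v_{x,w}(y)}{|\cY|},\qquad
\sum_yv_{x,w}(y)=\sum_wv_{x,w}(y)=0,
$$
with the $v_{x,w}$ small. Then $p(w|x,y)=(1+v_{x,w}(y))/q$. The functions
on $\cY$ that sum to zero form a space of dimension $|\cY|-1\geq2q-2$. So
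the $2q-2$ functions $v_{x,w}$ and $v_{x',w}$ with $w\neq0$ can be chosen
linearly independent, and the rank is then $2q-1$.

For (c), fix $y$. Neither $\det[P(y|x,w)]$ nor $p(0|y)-1/q$ vanishes
identically in $P$. All the conditions therefore hold outside the zero sets
of finitely many nonzero rational functions.

(ii) For $q=2$, condition (b) says that $1$ and the two functions
$y\mapsto p(1|x,y)$ are linearly independent, and likewise for the other
user. Scale the noise to unit variance and label the inputs by $\pm1$. Then
$p(x,w|y)$ is proportional to $\exp(axy+bwy-abxw)$, and
$$
p(w|x,y)=\tfrac12\bigl(1+w\tanh(b(y-ax))\bigr).
$$
Changing $x$ changes this by a factor of at most $e^{4|ab|}$, which gives
(a). The functions $1$, $\tanh(b(y-a))$ and $\tanh(b(y+a))$ are linearly
independent, and the same holds with $a$ and $b$ exchanged, which gives
(b). The matrix in (c) has cross-ratio $e^{-4ab}\neq1$ and so is invertible
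for every $y$. Finally $I(X_1;Y_1)>0$, so $p(x|y)$ is nonuniform with
positive probability.

(iii) As vectors indexed by $y$, the two functions $p(1|x,y)-\frac12$ are
$(-k,k,0)$ and $(0,-k,k)$, for some $k>0$. Together with $(1,1,1)$ they are
independent, and the channel is symmetric in its inputs, so (b) holds.
Condition (a) is clear, and the output $y=0$ satisfies (c).
\hfill$\blacksquare$

\section*{Appendix B: Proof of Lemma~\ref{lem:mix}}

We use the following consequence of reverse hypercontractivity, due to
Mossel, Oleszkiewicz and Sen~\cite[Lemma 7.4 of the arXiv version]{MOS}.
Let $\xi$ have independent coordinates, each with its own law on a finite
set. Let $\xi'$ be obtained by redrawing each coordinate independently with
probability $\alpha>0$. If $\Pr[\xi\in A]$ and $\Pr[\xi\in B]$ are at least
$\beta>0$, then $\Pr[\xi\in A,\ \xi'\in B]\geq\omega(\alpha,\beta)$, where
$\omega(\alpha,\beta)>0$ depends on nothing else.

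Given $Z_\nj=z$, the pairs $(X_k,W_k)$ are independent. The law $p_k$ of
each is either uniform or a posterior $p(x,w|y)$. By (a) of
Definition~\ref{def:nd}, we can write
$$
p_k(w|x)=\alpha\,p_k(w)+(1-\alpha)\,Q_k(w|x),
$$
where $Q_k$ is a channel that maps the law of $X_k$ to that of $W_k$. So $W$
can be generated in two steps: redraw each coordinate of $X$ with
probability $\alpha$ to get $X'$, and pass $X'$ through the channels $Q_k$.

As the pinnings are independent, $\Pr[E\cap E']=\E[f(X)g(X')]$, where
$f(X)=\Pr[E|X]$ and $g(X')=\Pr[E'|X']$. Both functions take values in
$[0,1]$ and have mean at least $\beta$. Each is therefore at least
$\beta/2$ with probability at least $\beta/2$, and we may take
$\beta'=(\beta/2)^2\,\omega(\alpha,\beta/2)$.
\hfill$\blacksquare$

\begin{thebibliography}{12}

\bibitem{STY}
E.~\c{S}a\c{s}o\u{g}lu, E.~Telatar, and E.~Yeh, ``Polar codes for the
two-user multiple-access channel,'' arXiv:1006.4255, 2010.

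\bibitem{Arikan}
E.~Ar{\i}kan, ``Channel polarization: A method for constructing
capacity-achieving codes for symmetric binary-input memoryless channels,''
\emph{IEEE Trans. Inf. Theory}, vol.~55, pp.~3051--3073, 2009.

\bibitem{AT}
E.~Abbe and E.~Telatar, ``Polar codes for the $m$-user MAC,''
arXiv:1002.0777, 2010.

\bibitem{NT1}
R.~Nasser and E.~Telatar, ``Polar codes for arbitrary DMCs and arbitrary
MACs,'' arXiv:1311.3123, 2013.

\bibitem{Nasser}
R.~Nasser, ``Ergodic theory meets polarization. II: A foundation of
polarization theory,'' arXiv:1406.2949, 2014.

\bibitem{NT2}
R.~Nasser and E.~Telatar, ``Fourier analysis of MAC polarization,''
arXiv:1501.06076, 2015.

\bibitem{GRUW}
A.~J. Grant, B.~Rimoldi, R.~L. Urbanke, and P.~A. Whiting,
``Rate-splitting multiple access for discrete memoryless channels,''
\emph{IEEE Trans. Inf. Theory}, vol.~47, pp.~873--890, 2001.

\bibitem{Monotone}
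E.~Ar{\i}kan, ``Polar coding for the Slepian--Wolf problem based on
monotone chain rules,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2012.

\bibitem{MELK}
H.~Mahdavifar, M.~El-Khamy, J.~Lee, and I.~Kang, ``Achieving the uniform
rate region of general multiple access channels by polar coding,''
arXiv:1407.2990, 2014.

\bibitem{AKB}
A.~Ashikhmin, G.~Kramer, and S.~ten Brink, ``Extrinsic information
transfer functions: Model and erasure channel properties,'' \emph{IEEE
Trans. Inf. Theory}, vol.~50, pp.~2657--2673, 2004.

\bibitem{Montanari}
A.~Montanari, ``Estimating random variables from random sparse
observations,'' \emph{European Trans. Telecommun.}, vol.~19,
pp.~385--403, 2008.

\bibitem{MOS}
E.~Mossel, K.~Oleszkiewicz, and A.~Sen, ``On reverse hypercontractivity,''
\emph{Geom. Funct. Anal.}, vol.~23, pp.~1062--1097, 2013; arXiv:1108.1210.

\end{thebibliography}
\end{document}
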